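# Real Lagrangian tori in monotone toric manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a closed monotone toric manifold contains a real Lagrangian torus if and only if its moment polytope is centrally symmetric. This answers a question of Brendel in all dimensions. Every real torus in such a manifold has the same Maslov-two disc counts as the central fibre. It is the whole fixed set of its involution, and the action of the involution on cohomology is uniquely determined. No compatibility with the torus action is assumed.

## 1. Introduction

A Lagrangian submanifold is *real* if it is a connected component of the fixed set of an antisymplectic involution.

Let $(M^{2n},\omega)$ be a closed monotone toric manifold, normalised by $[\omega]=c_1$. Write its moment polytope as
$$\Delta=\{x\in\mathbb R^n:\langle x,v_i\rangle\ge-1,\ i=1,\dots,m\},$$
where the $v_i$ are the primitive facet normals. Let $D_i\in H^2(M)$ be the classes of the toric divisors, and let $T_0$ be the fibre over the origin. If $-v_i$ is also a facet normal, we write $-v_i=v_{\bar\imath}$.

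For a monotone Lagrangian torus $L$ with a spin structure and a class $\beta\in H_2(M,L)$ of Maslov index two, $n_\beta$ denotes the signed count of holomorphic discs of class $\beta$ through a point of $L$. The *potential* of $L$ is $W_L=\sum n_\beta z^{\partial\beta}$. The potential of $T_0$ is $W_\Delta=\sum_i z^{v_i}$ [CO].

### Previous results

Kim proved that the Chekanov torus in $S^2\times S^2$ is not real [K1], and then that every real torus in $S^2\times S^2$ is Hamiltonian isotopic to $T_0$ [K2].

In arbitrary dimension, Brendel [Bre, Theorems 1.2 and 1.4] proved that $T_0$ can be real only if $\Delta=-\Delta$, and that Chekanov tori are not real. Both theorems assume a combinatorial property $FS$, and his appendix outlines how to remove it from the first. Brendel, Kim and Moon [BKM] proved that $T_0$ is real when $\Delta=-\Delta$, and listed the topological types of connected real Lagrangians in toric del Pezzo surfaces. Involutions in dimension four are studied further in [KS] and [Hom].

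The obstructions of [Bre] apply to tori whose invariants can be computed from an explicit construction. Brendel asked whether the existence of *any* real torus forces $\Delta=-\Delta$, and whether such a torus is Hamiltonian isotopic to $T_0$ [Bre, Question 1.5]. To my knowledge both questions have remained open for $n\ge3$.

### New results

**Theorem A.** *Let $M$ be a closed monotone toric manifold. Let $\sigma$ be an antisymplectic involution of $M$ such that some component $L$ of $\operatorname{Fix}\sigma$ is a torus. Then:*

1. *$\Delta=-\Delta$.*
2. *There are a spin structure on $L$ and a basis $\beta_1,\dots,\beta_m$ of $H_2(M,L;\mathbb Z)$ such that $n_{\beta_i}=1$, all other $n_\beta$ vanish, and each $A\in H_2(M)$ maps to $\sum_iD_i(A)\beta_i$. In particular, $W_L=W_\Delta$ in a suitable basis of $H_1(L;\mathbb Z)$.*
3. *$\sigma^*D_i=-D_{\bar\imath}$ for all $i$.*
4. *$\operatorname{Fix}\sigma=L$.*

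**Corollary 1.1.** *Let $M$ be a closed monotone toric manifold.*

*(a) $M$ contains a real Lagrangian torus if and only if $\Delta=-\Delta$.*

*(b) The Chekanov tori of [Bre] in $M$ are not real, whether or not $FS$ holds.*

*(c) Any two real Lagrangian tori in $M$, for possibly different involutions, intersect. If they are transverse, they meet in at least $2^n$ points.*

For example, by the enumeration recalled in [Bre], exactly $12$ of the $8\,229\,721$ monotone toric manifolds with $n=9$ contain a real Lagrangian torus.

Theorem A(1) comes from an obstruction that does not need a torus action. For a class $A$ with $c_1(A)=2$, let $GW_A$ be the Gromov–Witten count of spheres of class $A$ through one point. Let $QH(M)$ be the even small quantum cohomology over $\mathbb C$, with the Novikov variable set to $1$.

**Theorem B.** *Let $M$ be a closed, simply connected, monotone symplectic manifold with $H_2(M;\mathbb Z)$ torsion-free. Suppose $M$ contains a real Lagrangian torus. If $D\in H^2(M;\mathbb C)$ is invertible in $QH(M)$, then $D(A)\ne0$ for some class $A$ with $c_1(A)=2$ and $GW_A\neq0$.*

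Theorem A answers Brendel's first question completely, and his second at the level of disc counts. Section 6 deduces Hamiltonian uniqueness for $n=2$. We do not prove Hamiltonian uniqueness for $n\ge3$.

The proof starts from a quadratic identity between disc counts and the numbers $GW_A$ (Section 3). It refines, class by class, the degree-two case of Tonkonog's quantum periods theorem [Ton], and we prove it independently. For a real torus the identity becomes a sum of squares of integers. In the toric case this sum equals $2$, which leaves almost no freedom. The action of quantum cohomology on Floer homology then determines the potential.

## 2. Standard facts

In Sections 2–4, $M$ is as in Theorem B with $[\omega]=c_1$, and $L$ is a monotone Lagrangian torus with an orientation and a spin structure. Put $H=H_2(M;\mathbb Z)$ and $\Gamma=H_2(M,L;\mathbb Z)$. There is an exact sequence
$$H_2(L)\to H\xrightarrow{\ j\ }\Gamma\xrightarrow{\ \partial\ }H_1(L)\to0 .$$
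We do not assume that $j$ is injective. The Maslov index $\mu$ is even. Changing the spin structure by a character $s:H_1(L)\to\{\pm1\}$ multiplies $n_\beta$ by $s(\partial\beta)$ [FOOO1, Chapter 8].

### Discs

Let $\overline{\mathcal M}_k(\beta)$ be the Gromov compactification of the space of $J$-holomorphic discs of class $\beta$ with $k$ boundary marked points. For $k=0$ it includes configurations whose boundary has collapsed to a point. For $n\ge3$ and generic compatible $J$, the following hold.

**(D1)** Every nonconstant disc is a branched cover of a simple disc. Two Maslov-two discs with infinitely many common points are reparametrisations of each other. See [Laz, Theorem B and §4] and [BC1, §3.2].

**(D2)** If $\mu(\beta)=2$, then $\overline{\mathcal M}_1(\beta)$ is a closed oriented topological $n$-manifold, and $n_\beta$ is the degree of $\mathrm{ev}:\overline{\mathcal M}_1(\beta)\to L$. It consists of simple discs and, when $\partial\beta=0$, possibly an $(n-2)$-dimensional stratum of constant discs carrying a sphere of Chern number one. Only finitely many of these spaces are nonempty.

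**(D3)** Let $\mu(\gamma)=4$ and $\partial\gamma=0$. Call an element of $\overline{\mathcal M}_0(\gamma)$ *good* if it has one of three types:

- type 0: a simple disc;
- type 1: two geometrically distinct Maslov-two discs joined at a boundary point;
- type 2: a simple sphere of a class $A$ with $jA=\gamma$, with a marked point on $L$ (the collapsed boundary).

The good elements form an open subset. It is an oriented topological $(n+1)$-manifold whose boundary consists of types 1 and 2. Both boundary parts are transverse fibre products. Their boundary orientations agree with the fibre product orientations up to signs depending only on $n$.

Facts (D2) and (D3) are the usual transversality and gluing theorems for simple configurations. For the boundary strata and their signs, see [FOOO1, §7.4.1 and Chapter 8] and [ST, §2]. The background class in those sign formulas vanishes because $L$ is spin.

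### Lagrangian quantum homology

For a character $\chi:\Gamma\to\mathbb C^*$, let $QH(L;\chi)$ be the pearl homology over $\mathbb C$, with discs weighted by $\chi$. Let $QH(M;\chi)$ be even quantum cohomology with spheres weighted by $\chi\circ j$. We use a perfect Morse function on $L$, so the pearl complex is $H_*(L;\mathbb C)$ as a vector space. For (Q1) and (Q2), see [BC2] and [BC3, §§2–3 and Appendix A].

**(Q1)** If $\sum n_\beta\chi(\beta)\,\partial\beta=0$ in $H_1(L;\mathbb C)$, the pearl differential vanishes. Then $QH(L;\chi)$ is the Clifford algebra of a possibly degenerate quadratic form on $H_{n-1}(L;\mathbb C)$. Up to a nonzero constant, this form is the Hessian $\sum n_\beta\chi(\beta)\,\partial\beta\otimes\partial\beta$.

**(Q2)** $QH(L;\chi)$ is a unital algebra over $QH(M;\chi)$, which acts by even central elements. A class $D\in H^2(M)$ acts on the pearl complex by $\sum_{k\ge0}a_k(D)$, where $a_k(D)$ has degree $2k-2$. The operator $a_k(D)$ counts chains of discs of total Maslov index $2k$, joined by gradient lines at the points $\pm1$. One distinguished disc, possibly constant, sends $0$ to a cycle dual to $D$. Up to sign, $a_0(D)$ is cap product with $D|_L$.

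**(Q3)** If $D$ is the image of $\widetilde D\in H^2(M,L;\mathbb C)$, then $D$ acts as the scalar $\sum n_\beta\chi(\beta)\widetilde D(\beta)$.

To see (Q3), represent an integral class $\widetilde D$ by a cycle disjoint from $L$. Only Maslov-two discs through a point contribute to its action on the unit, and each contributes its intersection number with the cycle. This is the argument of [Aur, Lemma 6.7].

**(Q4)** Let $\mathcal F(M)_w$ be the monotone Fukaya category of branes with potential value $w$. If the generalised $w$-eigenspace of $c_1*$ on quantum cohomology is one-dimensional, then every object of $\mathcal F(M)_w$ with nonzero Floer cohomology split-generates $\mathcal F(M)_w$ [She, Corollary 2.19].

## 3. A quadratic identity

In this section $L$ need not be real.

**Proposition 3.1.** *(a) If $\mu(\beta)=2$ and $\partial\beta=0$, then $n_\beta=0$.*

*(b) If $\gamma\in\Gamma$ satisfies $\mu(\gamma)=4$ and $\partial\gamma=0$, then*
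$$\sum_{\beta+\beta'=\gamma}n_\beta n_{\beta'}=2\sum_{jA=\gamma}GW_A. \tag{1}$$
*The left sum is over ordered pairs of Maslov-two classes.*

*Proof.* If $n\le2$, multiply $(M,L)$ by two copies of the monotone sphere with its equator. For a split almost complex structure, every Maslov-two disc lies in a single factor, so the statement for the product implies the statement for $(M,L)$. We may therefore assume $n\ge3$ and use (D1)–(D3).

*The centre of a loop.* Identify $L$ with $\mathbb R^n/\mathbb Z^n$. For a path $\ell$ in $L$, lift $\ell-\ell(0)$ to a path in $\mathbb R^n$ starting at $0$. Let $h(\ell)\in\mathbb R^n$ be the centre of the smallest coordinate box containing the lift. Each coordinate of $h(\ell)$ is the average of a maximum and a minimum, so $h$ is locally Lipschitz in the uniform metric. For a null-homotopic loop put
$$c(\ell)=\ell(0)+h(\ell)\in L .$$
This point does not depend on the base point or on the parametrisation.

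Under Gromov convergence, boundary loops converge uniformly after reparametrisation. Hence $c$ defines a continuous map $\overline{\mathcal M}_k(\beta)\to L$ whenever $\partial\beta=0$. This includes the case $k=0$.

*Proof of (a).* On $\overline{\mathcal M}_1(\beta)$, the map $c=\mathrm{ev}+h$ is homotopic to $\mathrm{ev}$. On smooth discs it factors through a locally Lipschitz map on the $(n-1)$-manifold of unmarked discs. On the remaining stratum, of dimension $n-2$, it equals $\mathrm{ev}$. So its image $Z_\beta$ is compact and has measure zero. Therefore $n_\beta=\deg c=0$.

*Proof of (b).* Let $Z$ be the union of the finitely many sets $Z_\beta$ and their translates by the $2$-torsion points of $L$. It is compact and has measure zero.

We claim that $c$ maps every element of $\overline{\mathcal M}_0(\gamma)$ that is not good into $Z$. By monotonicity and (D1), there are four cases.

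- The element is a double cover of a Maslov-two disc $u$. Then $\partial[u]=0$, and the centre is that of $u$.
- It is a Maslov-two disc $u$ with a sphere of Chern number one attached. Again $\partial[u]=0$, and the centre is that of $u$.
- Its boundary is constant, at a point lying on a sphere of Chern number one. This point belongs to some $Z_\beta$.
- It consists of two copies of one Maslov-two disc $u$. Then $\partial[u]=0$. If $Y$ is the image of a lift of $\partial u$, the lifted boundary is $Y\cup(Y+k)$ for some $k\in\mathbb Z^n$. Its centre is that of $u$ translated by $k/2$.

This proves the claim. Choose an open ball $U\subset L\setminus Z$. By (D3), the set $X=c^{-1}(U)\subset\overline{\mathcal M}_0(\gamma)$ is an oriented $(n+1)$-manifold with boundary. The map $c:X\to U$ is proper. Hence
$$\deg(c:\partial X\to U)=0. \tag{2}$$

On the boundary of type 2, $c$ is evaluation at the marked point. Its degree counts spheres through a generic point of $U$. This part contributes $\pm\sum_{jA=\gamma}GW_A$.

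For type 1, fix an ordered pair with $\beta+\beta'=\gamma$, and define
$$\Phi:\overline{\mathcal M}_1(\beta)\times\overline{\mathcal M}_1(\beta')\to L\times L,\qquad
\Phi(u,u')=\bigl(\mathrm{ev}\,u-\mathrm{ev}\,u',\ \mathrm{ev}\,u+h(\partial u\cdot\partial u')\bigr).$$
Here $\partial u\cdot\partial u'$ is the concatenation of the based boundary loops, with the second translated to start at $\mathrm{ev}\,u$. Scaling $h$ to zero shows that $\deg\Phi=\pm n_\beta n_{\beta'}$.

The set $\Phi^{-1}(\{0\}\times U)$ consists of the joined pairs whose centre lies in $U$. By the claim, they are all of type 1. Along this set the first component of $\Phi$ is a submersion, and the second component is $c$. So $c$ has degree $\pm n_\beta n_{\beta'}$ on this set. Every configuration of type 1 has exactly two orderings. Thus type 1 contributes $\pm\frac12\sum n_\beta n_{\beta'}$.

All the signs depend only on $n$. So (2) gives (1) up to a sign depending only on $n$. For the product of equators in $(S^2)^n$, with $\gamma$ the class of a factor, both sides of (1) equal $2$. The sign is therefore $+$. ∎

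## 4. Real tori in monotone manifolds

Now let the torus $L$ be a component of $\operatorname{Fix}\sigma$. Put $\tau=-\sigma_*$ on $H$ and on $\Gamma$. Since $\sigma$ fixes $L$ pointwise, there is a doubling homomorphism
$$\delta:\Gamma\to H,\qquad [C]\mapsto[C-\sigma_\#C].$$
It satisfies
$$j\delta=1+\tau,\qquad \delta j=1+\tau,\qquad \delta\tau=\tau\delta=\delta,\qquad \partial\tau=-\partial .$$
Also $c_1(\delta\beta)=\mu(\beta)$ and $\omega(\delta\beta)=2\omega(\beta)$, so $L$ is automatically monotone.

We need the sign of the reflection $u\mapsto\sigma\circ u\circ\mathrm{conj}$.

**(R)** Reflection identifies parametrised $J$-discs of class $\beta$ with parametrised $(-\sigma^*J)$-discs of class $\tau\beta$. It changes the spin orientation by $(-1)^{\mu(\beta)/2}$ [FOOO2, Theorem 1.1].

This is a statement about determinant lines, so $J$ need not be $\sigma$-anti-invariant. Indeed, the spin structure identifies the index with $T_pL$ plus a complex virtual space of dimension $\mu/2$. Reflection is the identity on the first summand and is antilinear on the second.

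Conjugation also reverses the orientation of the two-dimensional group of disc automorphisms fixing $1$. For Maslov index two, the two signs cancel, and we get
$$n_{\tau\beta}=n_\beta. \tag{3}$$
This is also a case of [FOOO2, Theorem 1.3].

Put
$$\mathcal A=\{A\in H:c_1(A)=2,\ GW_A\ne0\},\qquad \mathcal B=\{\beta\in\Gamma:\mu(\beta)=2,\ n_\beta\ne0\}.$$
Both sets are finite, and reflection shows that both are $\tau$-invariant.

**Lemma 4.1.** *Let $d$ be a vertex of the convex hull of $\delta(\mathcal B)$ in $H\otimes\mathbb R$. Then*
$$\sum_{\delta\beta=d}n_\beta^2=2\sum_{jA=jd}GW_A. \tag{4}$$
*Every $A$ with $jA=jd$ satisfies $A+\tau A=2d$. Consequently $\delta(\mathcal B)\subset\operatorname{conv}\mathcal A$.*

*Proof.* Suppose $\beta,\beta'\in\mathcal B$ and $\beta+\beta'=jd$. Applying $\delta$ gives $\delta\beta+\delta\beta'=2d$. Since $d$ is a vertex, $\delta\beta=d$. Hence $\beta'=j\delta\beta-\beta=\tau\beta$. Conversely, $\delta\beta=d$ implies $\beta+\tau\beta=jd$. So (1) and (3) give (4).

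Applying $\delta$ to $jA=jd$ gives $A+\tau A=2d$. The left side of (4) is positive, so some such $A$ lies in $\mathcal A$. Hence every vertex $d$ lies in $\operatorname{conv}\mathcal A$. ∎

By (3), $\sum n_\beta\,\partial\beta=0$. So (Q1) applies to the trivial character. We write $QH(L)$ for the resulting Clifford algebra, which has dimension $2^n$.

**Lemma 4.2.** *There is a unital algebra homomorphism $y:QH(M)\to\mathbb C$ whose kernel acts nilpotently on $QH(L)$. For $D\in H^2(M;\mathbb C)$,*
$$y(D)=\tfrac12\sum_\beta n_\beta\,D(\delta\beta). \tag{5}$$

*Proof.* The radical of the quadratic form generates a nilpotent ideal $I\subset QH(L)$. The quotient is a nondegenerate Clifford algebra, whose even central elements are scalars. By (Q2), for $\alpha\in QH(M)$ there is a unique scalar $y(\alpha)$ with $\alpha*1\equiv y(\alpha)1$ modulo $I$. The map $y$ is a unital homomorphism, and $\alpha-y(\alpha)$ acts nilpotently. Only $a_1$ preserves degree, so
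$$2^ny(D)=\operatorname{tr}(D*)=\operatorname{tr}a_1(D).$$

Compute $a_1(D)$ using generic $J$ and a cycle $Y$ dual to $D$. Compute $a_1(\sigma^*D)$ using $-\sigma^*J$, the cycle $\sigma^{-1}Y$ with its pulled-back coorientation, and the same Morse data on $L$.

Reflecting every disc gives a bijection between the configurations in the two counts. Conjugation fixes $-1$, $0$ and $1$, and it commutes with the reparametrisations fixing $\pm1$. So the only change of sign is the one in (R). The total Maslov index is two, so this sign is $-1$. Therefore $y(\sigma^*D)=-y(D)$.

The class $D-\sigma^*D$ is the image of $D\circ\delta\in\operatorname{Hom}(\Gamma,\mathbb C)=H^2(M,L;\mathbb C)$. By (Q3),
$$2y(D)=y(D-\sigma^*D)=\sum n_\beta D(\delta\beta).\qquad∎$$

*Proof of Theorem B.* Suppose $D$ vanishes on $\mathcal A$. By Lemma 4.1 it vanishes on $\delta(\mathcal B)$. Then $y(D)=0$ by (5), so $D$ is not invertible. ∎

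## 5. Proof of Theorem A

Let $M$ be monotone toric. We use the following known facts.

**(T1)** $M$ is simply connected, the $v_i$ generate $\mathbb Z^n$, and $c_1=\sum D_i$. The map $A\mapsto(D_i(A))_i$ identifies $H$ with $\{A\in\mathbb Z^m:\sum A_iv_i=0\}$.

When $\bar\imath$ is defined, we call $d_i=e_i+e_{\bar\imath}\in H$ a *pair class*. Distinct pair classes have disjoint supports in $\mathbb Z^m$.

**(T2)** $QH(M)$ is the Jacobian ring of $W_\Delta$ on $(\mathbb C^*)^n$, with $D_i\mapsto z^{v_i}$. In particular, each $D_i$ is invertible. In the twisted ring $QH(M;\chi)$ we have $D_i*D_{\bar\imath}=\chi(jd_i)$. See [Bat, Giv].

**(T3)** If $\Delta=-\Delta$, then $\mathbb Z^n$ and the set of normals split into blocks. Each block is either $\{\pm1\}\subset\mathbb Z$ or $\{\pm e_1,\dots,\pm e_k,\pm(e_1+\dots+e_k)\}\subset\mathbb Z^k$ with $k$ even [VK].

**Lemma 5.1.** *$\mathcal A$ is the set of pair classes, and $GW_{d_i}=1$.*

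*Proof.* Use the toric complex structure and a point $p$ in the open orbit. A nonconstant stable map through $p$ has a nonconstant component through $p$. This component lies in no toric divisor, so its class has nonnegative coordinates. Since every $v_i$ is nonzero, its Chern number is at least two, with equality only for a pair class. If the total Chern number is two, there is no other nonconstant component.

A sphere of class $d_i$ through $p$ meets the toric boundary at exactly two points. Placing them at $0$ and $\infty$ shows that it is the closure of $t\mapsto p\cdot t^{v_i}$. The pullback of $TM$ to it is generically generated by global sections, so all its line summands have nonnegative degree. The sphere is thus regular with its point constraint, and it counts $+1$. ∎

**Lemma 5.2.** *Suppose $\Delta=-\Delta$. Every point of $\{\pm1\}^n$ is a nondegenerate critical point of $W_\Delta$. The point $(1,\dots,1)$ is the only critical point with value $m$.*

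*Proof.* The points of $\{\pm1\}^n$ are critical because $W_\Delta(z)=W_\Delta(z^{-1})$. At such a point, half of the logarithmic Hessian is $\sum\pm v_iv_i^T$, with one term for each pair. By (T3) this matrix is block diagonal. Modulo $2$, each block is $(1)$ or $I_k+\mathbf 1\mathbf 1^T$. The latter has odd determinant $k+1$. So the Hessian is nondegenerate.

Next we show that all critical points are unitary. This is clear for a block of rank one. For a block of even rank $k$, put $z_0=(z_1\cdots z_k)^{-1}$. The critical point equations say that $z_l-z_l^{-1}$ is independent of $l\in\{0,\dots,k\}$. So each $z_l$ is $z_0$ or $-z_0^{-1}$. The product of these $k+1$ numbers is $1$, so an odd power of $z_0$ equals $\pm1$. Hence all $|z_l|=1$.

At a unitary point, $W_\Delta=m$ forces $z^{v_i}=1$ for all $i$. ∎

Now let $L$ and $\sigma$ be as in Theorem A, and fix any spin structure.

### Step 1. The disc counts are $\pm1$

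Let $d$ be a vertex of $\operatorname{conv}\delta(\mathcal B)$. By Lemma 4.1 there is $A\in\mathcal A$ with $jA=jd$. For any such $A$, the pair classes $A$ and $\tau A$ have sum $2d$. A sum of two distinct pair classes is not divisible by two, so $A=d$. Thus $d$ is a pair class, and (4) reads
$$\sum_{\delta\beta=d}n_\beta^2=2. \tag{6}$$

The only lattice points in the convex hull of a set of pair classes are those classes themselves. So every element of $\delta(\mathcal B)$ is a vertex, and (6) holds for all of them.

For $\beta\in\mathcal B$ we have $\partial\beta\neq0$ by Proposition 3.1(a), and hence $\tau\beta\ne\beta$. By (3) and (6), the fibre of $\mathcal B$ over each $d\in\delta(\mathcal B)$ consists of exactly two classes $\beta,\tau\beta$. They have a common count $\pm1$.

### Step 2. Central symmetry

Each $D_i$ is invertible, so $y(D_i)\ne0$. By (5), the index $i$ lies in the support of a pair class belonging to $\delta(\mathcal B)$. So $-v_i$ is a facet normal for every $i$, and $\Delta=-\Delta$. This proves (1) of Theorem A.

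Label the two classes over $d_i$ as $\beta_i$ and $\beta_{\bar\imath}=\tau\beta_i$, in either order for now. Put $\varepsilon_i=n_{\beta_i}=\varepsilon_{\bar\imath}$. Then $\mathcal B=\{\beta_1,\dots,\beta_m\}$, and (5) gives $y(D_i)=\varepsilon_i$.

By (T2), $y$ is evaluation at a critical point $\zeta$ of $W_\Delta$. Therefore
$$\varepsilon_i=\zeta^{v_i},\qquad \zeta\in\{\pm1\}^n. \tag{7}$$

### Step 3. The map $j$ is injective

By Lemma 5.2, $\zeta$ is nondegenerate, so $\ker y$ is generated by an idempotent. This idempotent acts nilpotently on $QH(L)$, hence as zero. So every $D\in H^2(M;\mathbb C)$ acts as a scalar.

In particular $a_0(D)=0$, which means $D|_L=0$. Since $H$ is torsion-free, the map $H_2(L)\to H$ vanishes. Thus $j$ is injective and $\Gamma$ is free of rank $m$.

### Step 4. The relations among the boundaries

Define $\Psi:\mathbb Z^m\to\Gamma$ by $\Psi(e_i)=\beta_i$.

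We first show that $\Psi$ is injective. Otherwise its kernel contains a primitive vector $r$. Applying $\delta$ to $\Psi(r)=0$ gives $r_{\bar\imath}=-r_i$. Let $S$ contain one index from each pair. Since $\beta_{\bar\imath}=jd_i-\beta_i$, we obtain
$$2\sum_{i\in S}r_i\beta_i=j\sum_{i\in S}r_id_i .$$
The group $\Gamma/jH=H_1(L)$ is torsion-free, so $\sum_{i\in S}r_id_i$ is divisible by two in $H$. Then all $r_i$ are even, which is a contradiction.

It follows that $H'=\ker(\partial\Psi)$ is a primitive sublattice of $\mathbb Z^m$ of rank $m-n$. Define
$$\psi=j^{-1}\Psi:H'\to H\subset\mathbb Z^m,$$
and denote its components by $\psi_i$. Each $d_i$ lies in $H'$, and $\psi(d_i)=d_i$.

Take $x\in H'\otimes\mathbb C$ with all coordinates nonzero. Such points are Zariski dense, because $(1,\dots,1)\in H'$. Since $\Psi$ is injective and $\mathbb C^*$ is divisible, there is a character $\chi$ of $\Gamma$ with $\chi(\beta_i)=\varepsilon_ix_i$. For this character,
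$$\sum_\beta n_\beta\chi(\beta)\,\beta=\Psi(x)=j\psi(x)\quad\text{in }\Gamma\otimes\mathbb C.$$
This element has zero boundary, so $QH(L;\chi)\ne0$ by (Q1). By Step 3, $D_i$ lifts to $H^2(M,L;\mathbb C)$. So $D_i$ acts as the scalar $\psi_i(x)$, by (Q3). The relation in (T2) now gives
$$\psi_i(x)\,\psi_{\bar\imath}(x)=\chi(\beta_i+\beta_{\bar\imath})=x_ix_{\bar\imath}.$$

This is a polynomial identity on $H'\otimes\mathbb C$. All four linear forms in it take the value $1$ at $d_i$. By unique factorisation, $(\psi_i,\psi_{\bar\imath})$ equals $(x_i,x_{\bar\imath})$ or $(x_{\bar\imath},x_i)$. In the second case, exchange the labels of $\beta_i$ and $\beta_{\bar\imath}$.

After this relabelling, $\psi(x)=x$, so $H'\subset H$. Both lattices are primitive and have the same rank. Hence
$$H'=H,\qquad \Psi|_H=j. \tag{8}$$
So $\Psi$ induces an injection of finite index
$$\iota:\mathbb Z^n=\mathbb Z^m/H\to H_1(L),\qquad \iota(v_i)=\partial\beta_i.$$

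### Step 5. The boundaries generate $H_1(L)$

We use split-generation to separate critical points; compare [Smi].

Suppose $\iota$ is not onto. Then the character $v\mapsto\zeta^v$ of $\mathbb Z^n$ has two distinct extensions $\rho,\rho':H_1(L)\to\mathbb C^*$. By (7), $n_{\beta_i}\rho(\partial\beta_i)=1$ for every $i$, and likewise for $\rho'$. Also $\sum\partial\beta_i=0$. So both local systems are critical points of $W_L$ with value $m$. By (Q1), they define nonzero objects of $\mathcal F(M)_m$.

By (T2) and Lemma 5.2, the generalised $m$-eigenspace of $c_1*$ is one-dimensional. By (Q4), $(L,\rho)$ split-generates $(L,\rho')$. Hence $HF((L,\rho),(L,\rho'))\ne0$.

However, Oh's spectral sequence for this group starts from $H^*(T^n;\rho^{-1}\rho')$. That cohomology vanishes, because $\rho^{-1}\rho'$ is a nontrivial local system of rank one. This is a contradiction.

So $\iota$ is an isomorphism, and by (8) so is $\Psi$. Changing the spin structure by the sign character $\zeta\circ\iota^{-1}$ makes every $n_{\beta_i}$ equal to $1$. Together with (8), this proves (2) of Theorem A.

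Since $\tau\beta_i=\beta_{\bar\imath}$, equation (8) shows that $\tau$ acts on $H\subset\mathbb Z^m$ by exchanging the coordinates $i$ and $\bar\imath$. This proves (3) of Theorem A.

### Step 6. The fixed set is connected

Let $G=\mathbb Z/2$ act through $\sigma$. The localisation theorem and the spectral sequence of the Borel construction give the Borel–Swan inequality
$$\dim H^*(\operatorname{Fix}\sigma;\mathbb F_2)\le\sum_q\dim H^1\bigl(G;H^q(M;\mathbb F_2)\bigr). \tag{9}$$

Let $R=\bigoplus R_l$ be the Stanley–Reisner ring of the fan over $\mathbb F_2$, with generators $X_i$ of degree one. The $n$ coordinates $\theta_1,\dots,\theta_n$ of $\sum X_iv_i$ form a regular sequence, and $H^{2k}(M;\mathbb F_2)=(R/(\theta))_k$ [Dan, §10]. The odd cohomology vanishes.

By part (3), $\sigma^*$ is induced by $X_i\mapsto X_{\bar\imath}$. This automorphism fixes each $\theta_l$, because the characteristic is two. It fixes no nonzero monomial of positive degree, because no cone contains both $v_i$ and $-v_i$. So $R_l$ is a free $\mathbb F_2[G]$-module for $l\ge1$.

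The degree-$k$ part of the Koszul resolution is an exact sequence of $G$-modules
$$0\to\Lambda^k\to\Lambda^{k-1}\otimes R_1\to\dots\to R_k\to H^{2k}(M;\mathbb F_2)\to0,$$
where $\Lambda^l=\Lambda^l\mathbb F_2^n$ carries the trivial action. The intermediate terms are free. Dimension shifting gives
$$H^1(G;H^{2k}(M;\mathbb F_2))\cong H^{k+1}(G;\Lambda^k),$$
which has dimension $\binom nk$.

So the right side of (9) is $2^n$. The component $L$ already contributes $2^n$ to the left side. Hence $\operatorname{Fix}\sigma=L$. This completes the proof of Theorem A. ∎

**Remark 5.3.** Tonkonog's full theorem [Ton, Theorem 1.1] yields a second proof of Theorem A(1). It implies that $W_L^k$ and $W_\Delta^k$ have the same constant term $c_k$ for all $k\ge2$. Let $p$ be the number of indices $i$ for which $-v_i$ is a facet normal, so that $c_2=p$. By (3), the squares of the integer coefficients of $W_L$ sum to $p$. Their absolute values therefore sum to at most $p$, and $c_k\le p^k$.

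On the other hand, weight the steps $v_i$ by the monomials of $W_\Delta$ at its minimum on $\mathbb R_{>0}^n$. This defines a centred random walk, whose return probabilities do not decay exponentially. So $\limsup c_k^{1/k}=\min_{\mathbb R^n_{>0}}W_\Delta$. This minimum exceeds $p$ unless $p=m$.

## 6. Consequences

*Proof of Corollary 1.1.* Part (a) follows from Theorem A(1) and the construction in [BKM].

For (b), if $\Delta\ne-\Delta$ there is no real torus at all. If $\Delta=-\Delta$, property $FS$ holds and [Bre, Theorem 1.4] applies.

For (c), give the two tori $L,L'$ the spin structures of Theorem A(2) and trivial local systems. Both are nonzero objects of $\mathcal F(M)_m$, so $HF(L,L')\neq0$ by (Q4). This group is a $\mathbb Z/2$-graded bimodule over their Floer cohomology rings. By (Q1), each ring is the Clifford algebra of a nonzero multiple of the nondegenerate form $\sum v_i\otimes v_i$.

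Composing the right action of each odd generator with the parity operator makes $HF(L,L')$ a module over $\mathrm{Cl}_{2n}(\mathbb C)\cong\mathrm{Mat}_{2^n}(\mathbb C)$. Its dimension is therefore at least $2^n$. ∎

In dimension four, Theorem A(3) gives a short proof of Hamiltonian uniqueness. The case $S^2\times S^2$ is Kim's theorem [K2]. For the other case, compare the classification of involutions outlined in [KS].

**Corollary 6.1.** *Every real Lagrangian torus in a closed monotone toric four-manifold is Hamiltonian isotopic to $T_0$.*

*Proof.* By Theorem A(1), (T3) and [K2], only the three-point blow-up of $\mathbb{CP}^2$ remains. Its six toric divisors are exceptional spheres of minimal area. For every compatible $J$, each of their classes has a unique embedded $J$-holomorphic representative $E_i$, which depends smoothly on $J$. By positivity of intersections, the $E_i$ form a hexagon $C$ with positive transverse double points.

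Choose $J$ with $\sigma^*J=-J$. By Theorem A(3) and uniqueness, $\sigma(E_i)=E_{\bar\imath}$. Opposite sides of the hexagon are disjoint, so $L\cap C=\emptyset$. The cycle $C$ is dual to $c_1$ and is invariant under $-\sigma_\#$. Hence
$$C\cdot\beta=\tfrac12c_1(\delta\beta)=\omega(\beta)\qquad\text{for all }\beta\in\Gamma. \tag{10}$$

A path from $J$ to the toric complex structure isotopes $C$ to the toric boundary. We use the standard straightening of positive double points [Gom, Lemma 2.3], in families as in [Eva]. After a $C^0$-small change near the double points, all hexagons in the isotopy have $\omega$-orthogonal double points. The first is still disjoint from $L$, and the last is unchanged.

Such an isotopy is induced by an ambient Hamiltonian isotopy. Near the double points, one follows Darboux charts in which the branches are coordinate planes. Away from them, one uses Hamiltonians that vanish on the spheres and have the required normal derivatives.

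We may thus assume that $L$ lies in $T^2\times\operatorname{int}\Delta\subset T^*T^2$, and that (10) holds with $C$ the toric boundary. Let $\lambda$ be the Liouville form. All facets have affine distance one from the origin, so Stokes' theorem gives $\omega(\beta)=C\cdot\beta+\int_{\partial\beta}\lambda$. Since $\partial$ is onto, (10) shows that $L$ is exact.

Every exact Lagrangian torus in $T^*T^2$ is Hamiltonian isotopic to the zero section [DGI, Theorem B]. Shrink $L$ fibrewise, and then follow a sufficiently small fibrewise rescaling of this isotopy. The result is an exact Lagrangian isotopy from $L$ to $T_0$ inside $T^2\times\operatorname{int}\Delta$. It extends to a Hamiltonian isotopy of $M$. ∎
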